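\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Prob}[1]{\mathbf P\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\diff}{{\,\mathrm d}}
\newcommand{\ldiff}{{\mathrm d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A Short Proof for Region-Stabilizing Scores]{A Short Proof of the
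Gaussian Approximation for Sums of Region-Stabilizing Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bhattacharjee and Molchanov bounded the Wasserstein and Kolmogorov
distances between a normalized sum of region-stabilizing scores of a
Poisson process and a Gaussian variable. We give a short proof of their
theorem from Stein's equation, the Mecke formula and a textbook
covariance identity. The proof needs no Skorohod integral, no fourth
moment of the sum and no expansion over tuples of Poisson points. It also
shows that their Wasserstein bound holds unchanged for the Kolmogorov
distance. Their application to the minimal points of a Poisson process in
$[0,1]^d$ is reduced to one-dimensional integrals.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Poisson process $\sP_s$ with intensity measure $s\QQ$, where
$s\ge1$ and $\QQ$ is a $\sigma$-finite measure on a Borel space
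$(\XX,\F)$. Many statistics in stochastic geometry take the form
\begin{equation}\label{eq:H}
  H_s:=\sum_{x\in\sP_s}\xi_s(x,\sP_s),
\end{equation}
with the score of each point determined by a small random part of the
process. Penrose and Yukich \cite{PY01,PY05} developed this property,
called stabilization, into a general method for proving central limit
theorems. Rates without logarithmic losses came from the second order
Poincar\'e inequalities of Last, Peccati and Schulte \cite{LPS16}, which
Lachi\`eze-Rey, Schulte and Yukich \cite{LSY19} applied to scores that
stabilize within balls. Bhattacharjee and Molchanov
\cite[Theorem~2.1]{BM22} allowed regions of any shape, intensity measures
with atoms, and moment bounds that vary in space. From this they obtained
the optimal Berry--Esseen rate for the number of minimal points in a cube.

The proof in \cite{BM22} has two layers. The first is imported from
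\cite{LPS16}. For the Kolmogorov distance it consists of a six-term
inequality, proved with the Skorohod integral, and a separate estimate of
the fourth moment of the functional. The inequality has since been refined
in \cite{LPY22,Tr22}, using ideas of Shao and Zhang \cite{SZ19}. The
shortest version that we know in terms of difference operators is due to
Trauthwein and Yukich \cite{TY26}; it has five terms, three of which do
not occur in the Wasserstein bound. The second layer estimates each term
for a sum of scores. Following \cite{LSY19}, it controls the effect of an
added point by expanding a moment over tuples of up to five Poisson points.

The purpose of this paper is to shorten both layers, without assuming any
second order Poincar\'e inequality. Two observations make this possible.
First, the Taylor remainder in Stein's method is controlled by a random
function $S(t)$ which is \emph{monotone} in $t$, and the variance estimate
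that is needed anyway for the Wasserstein distance applies to each $S(t)$.
A monotone random function with small variances lies below four times its
mean, for all $t$ at once, up to a small error (Lemma~\ref{lem:mono}).
Thus the Kolmogorov distance requires no further analysis on the Poisson
space, and one two-term inequality serves for both distances. The
additional terms disappear, together with the work of estimating them.
Second, H\"older's inequality with \emph{deterministic} weights replaces
the expansion over tuples by one application of the univariate Mecke
formula (Lemma~\ref{lem:mom}). Our argument also accounts for a term that
is missed in \cite[Lemma~5.5]{BM22} when the moment bound is not constant;
see Example~\ref{ex:gap}.

The remaining ingredients are known. Combining Stein's method with the
Poincar\'e inequality goes back to Chatterjee \cite{Ch09} and, on the
Poisson space, to \cite{LPS16}, which builds on \cite{PSTU10}. For the
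Wasserstein distance we follow \cite[Chapter~21]{LP18}. Smoothing the test
function and then solving an inequality for the Kolmogorov distance is a
standard device. Its use closest to ours is by Chen, R\"ollin and Xia
\cite[Theorem~2.1]{CRX21}, whose bound involves integrated variances of a
random kernel. The dyadic decomposition in Lemma~\ref{lem:mono} is the
peeling device of empirical process theory. The formulas for differences
of $H_s$, and the separation of moments from probabilities by H\"older's
inequality, are as in \cite{LPS16,LSY19,BM22}.

We end the introduction by fixing the setting. Let $\Nb$ be the space of
$\sigma$-finite counting measures on $\XX$ with its usual
$\sigma$-algebra. For $\mu\in\Nb$, the notation $x\in\mu$ means
$\mu(\{x\})\ge1$, sums over $x\in\mu$ respect multiplicities, and $\mu_A$
is the restriction to $A$. A score is a measurable map
$\xi_s:\XX\times\Nb\to\R$. So that $H_s$ can be defined and normalized, we
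take the sum \eqref{eq:H} to be almost surely absolutely convergent, with
$0<\Var H_s<\infty$. For a function $f$ on $\Nb$, put
$D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$ and $D^2_{x,y}f:=D_xD_yf$. On scores
these operators act in the second argument. The $L^a$-norm of a random
variable is $\|\cdot\|_a$, and $0\cdot\infty:=0$.

Let $N$ be a standard normal random variable with distribution function
$\Phi$. The Wasserstein distance $d_W(X,N)$ is the supremum of
$|\E h(X)-\E h(N)|$ over $1$-Lipschitz functions $h$, and the Kolmogorov
distance is $d_K(X,N):=\sup_z|\Prob{X\le z}-\Phi(z)|$. We abbreviate
\[
  \widehat X:=\frac{X-\E X}{\sqrt{\Var X}},\qquad
  \Delta(X):=\max\big\{d_W(\widehat X,N),\,d_K(\widehat X,N)\big\}.
\]

\section{Notation and main results}\label{sec:results}

We work under the following conditions from \cite{BM22}, imposed for every
$s\ge1$.
\begin{enumerate}
\item[(A0)] \textit{Monotonicity:} If $0\ne\mu_1\le\mu\le\mu_2$ and
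  $\xi_s(x,\mu_1)=\xi_s(x,\mu_2)$, then $\xi_s(x,\mu)$ has the same value.
\item[(A1)] \textit{Stabilization region:} There are sets
  $R_s(x,\mu)\in\F$, defined for $x\in\mu$, such that
  \begin{enumerate}
  \item[(A1.1)] $\{(x,y_1,y_2,\mu):y_1,y_2\in R_s(x,\mu+\delta_x)\}$ is
    measurable;
  \item[(A1.2)] $R_s(x,\mu_2)\subseteq R_s(x,\mu_1)$ whenever
    $x\in\mu_1$ and $\mu_1\le\mu_2$;
  \item[(A1.3)] if $\mu_{R_s(x,\mu)}\ne0$ and $y\notin R_s(x,\mu)$, then
    $(\mu+\delta_y)_{R_s(x,\mu+\delta_y)}\ne0$;
  \item[(A1.4)] $\xi_s(x,\mu)=\xi_s(x,\mu_{R_s(x,\mu)})$.
  \end{enumerate}
\item[(A2)] \textit{Moments:} For a fixed $p\in(0,1]$ and a measurable
  $M_s:\XX\to[0,\infty)$,
  \[
    \|\xi_s(x,\sP_s+\delta_x+\mu)\|_{4+p}\le M_s(x),
    \qquad x\in\XX,\quad \mu(\XX)\le2.
  \]
\end{enumerate}
The last condition is weaker than in \cite{BM22}, where it is required for
$\mu(\XX)\le7$.

Choose a measurable $r_s:\XX^2\to[0,\infty]$ with
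\[
  \Prob{y\in R_s(x,\sP_s+\delta_x)}\le e^{-r_s(x,y)},\qquad x,y\in\XX,
\]
and set
\[
  a:=4+\frac p2,\qquad \zeta:=\frac{p}{40+10p},\qquad
  \beta:=\frac{p}{32+4p}.
\]
The bound is expressed through the same functions as in \cite{BM22}:
\begin{align*}
  \kappa_s(x)&:=\Prob{\xi_s(x,\sP_s+\delta_x)\ne0},\\
  q_s(x,y)&:=s\int_\XX\Prob{\{x,y\}\subseteq R_s(z,\sP_s+\delta_z)}
     \QQ(\ldiff z),\\
  g_s(x)&:=s\int_\XX e^{-\zeta r_s(z,x)}\,\QQ(\ldiff z),\qquad
  h_s(x):=s\int_\XX M_s(z)^ae^{-\zeta r_s(z,x)}\,\QQ(\ldiff z),\\
  G_s&:=\max\{M_s^2,M_s^4\}+\max\{h_s^{2/a},h_s^{4/a}\}\,(1+g_s^4),\\
  f_\alpha(y)&:=s\int_\XX G_s(x)\big[e^{-\alpha r_s(x,y)}
     +e^{-\alpha r_s(y,x)}+q_s(x,y)^\alpha\big]\QQ(\ldiff x),
     \qquad\alpha>0.
\end{align*}
Writing $\QQ f$ for the integral of $f$, put
$\Gamma_s:=s\QQ\big((\kappa_s+g_s)^{2\beta}G_s\big)$.

\begin{theorem}\label{thm:main}
Under {\rm(A0)--(A2)} there is a constant $C$, depending only on $p$, such
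that for all $s\ge1$ we have $\Var H_s\le C\Gamma_s$ and
\begin{equation}\label{eq:main}
  \Delta(H_s)\le C\Bigg[\frac{\sqrt{s\QQ f_\beta^2}}{\Var H_s}
  +\frac{\Gamma_s}{(\Var H_s)^{3/2}}\Bigg].
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.1]{BM22}. The Wasserstein bound there is the
right-hand side of \eqref{eq:main}, and the Kolmogorov bound there has the
further non-negative terms
\[
  \frac{\sqrt{s\QQ f_{2\beta}}+\sqrt{\Gamma_s}}{\Var H_s}
  +\frac{\Gamma_s^{5/4}+\Gamma_s^{3/2}}{(\Var H_s)^2}
\]
inside the bracket. For constant $M_s$, the variance bound was noted in
\cite{BG25}.

We also give a short derivation of the principal application,
\cite[Theorem~2.2]{BM22}. A point $x$ of a configuration in $[0,1]^d$ is
\emph{minimal} if the box $[0,x]$ contains no other point of the
configuration.

\begin{theorem}\label{thm:min}
Let $\QQ$ be the Lebesgue measure on $[0,1]^d$, $d\ge2$, and let $F_s$
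count the minimal points of $\sP_s$. There are $C,c>0$, depending only on
$d$, such that
\[
  \Delta(F_s)\le\frac{C}{\log^{(d-1)/2}s}\quad(s>1),\qquad
  d_K(\widehat F_s,N)\ge\frac{c}{\log^{(d-1)/2}s}\quad(s\ge3).
\]
\end{theorem}

In the lower bound $s$ has to stay away from $1$, since $d_K\le1$. Weaker
rates, as well as the order $\log^{d-1}s$ of the variance, go back to
\cite{BDHT05} and the work cited there. We include a proof of the variance
estimate.

Section~\ref{sec:min} deduces Theorem~\ref{thm:min} from
Theorem~\ref{thm:main}. The latter is proved in Section~\ref{sec:proof} by
means of an inequality for general Poisson functionals,
Theorem~\ref{thm:general}, whose proof is given in the Appendix.

\section{Minimal points in the hypercube}\label{sec:min}

Here $\XX=[0,1]^d$, and constants never depend on $s$. Let
$|x|:=x^{(1)}\cdots x^{(d)}$, and let $x\vee y$ be the coordinatewise
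maximum. We ignore the null set where $|x|=0$.

Take $\xi_s(x,\mu):=1$ if $\mu\ne0$ and $\mu([0,x]\setminus\{x\})=0$, and
$\xi_s(x,\mu):=0$ otherwise, so that $H_s=F_s$. As in \cite{BM22}, let
$R_s(x,\mu)$ be $[0,x]$ in the first case and empty in the second. The
score is non-increasing on non-zero configurations, which gives (A0).
Condition (A1) is immediate, and (A2) holds with $p=1$ and $M_s\equiv1$.
We may take $r_s(x,y)=s|x|$ for $y\in[0,x]$ and $r_s(x,y)=\infty$
otherwise. Then
\[
  \kappa_s(x)=e^{-s|x|},\qquad g_s=h_s=c_{\zeta,s},\qquad
  q_s(x,y)=c_{1,s}(x\vee y),
\]
where
$c_{\alpha,s}(y):=s\int_\XX\one_{y\in[0,x]}\,e^{-\alpha s|x|}\diff x$.

The integrals become easy once exponentials are replaced by powers, because
powers of $|x|$ factorize over the coordinates. Call a family of
measurable functions $\varphi_s:\XX\to[0,\infty)$ \emph{tame} if for every
$b>0$ there is a constant $C_b$ with
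\[
  \varphi_s(y)\le C_b\,(s|y|)^{-b},\qquad s\ge1,\ y\in\XX.
\]
The family $\kappa_s$ is tame. Tameness is preserved by sums, products and
positive powers, and by passing to smaller functions.

\begin{lemma}\label{lem:tame}
Let $\varphi_s$ and $\chi_s$ be tame. Then
$s\QQ\varphi_s\le C\log^{d-1}s$ for $s\ge3$, and the family
\[
  y\mapsto s\int_\XX\big(1+\chi_s(x)\big)\varphi_s(x\vee y)\diff x
\]
is tame.
\end{lemma}

\begin{proof}
Under $\QQ$, the variable $-\log|y|$ is a sum of $d$ independent standard
exponential variables. Hence the image of $s\QQ$ under $y\mapsto s|y|$ has
density
\begin{equation}\label{eq:density}
  \frac{\log^{d-1}(s/v)}{(d-1)!},\qquad 0<v<s.
\end{equation}
For $s\ge3$ we have $\log(s/v)\le(1+|\log v|)\log s$, and therefore
\[
  s\QQ\varphi_s\le C\log^{d-1}s\int_0^\infty
  \min\{v^{-1/2},v^{-2}\}(1+|\log v|)^{d-1}\diff v .
\]
The integral is finite, which proves the first claim.

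For the second, fix $b>0$. Since $|x|\le|x\vee y|$, we have
$1+\chi_s(x)\le C(s|x|)^{-1/2}\big(1+(s|x\vee y|)^{1/2}\big)$. So the
integrand is at most $C(s|x|)^{-1/2}(s|x\vee y|)^{-b-1/2}$, and the
function in question is at most
\[
  Cs^{-b}\prod_{i=1}^d\int_0^\infty
  t^{-1/2}\max\{t,y^{(i)}\}^{-b-1/2}\diff t
  =C(2+1/b)^d\,(s|y|)^{-b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
As $\Delta(F_s)\le2$, we may assume $s\ge3$. By Lemma~\ref{lem:tame}, the
family $c_{\alpha,s}(y)\le s\int_\XX\kappa_s(x\vee y)^\alpha\diff x$ is
tame. Hence $G_s-1$ and $(\kappa_s+g_s)^{2\beta}G_s$ are tame, and by the
same lemma so is
\[
  f_\beta(y)\le s\int_\XX G_s(x)
  \big(2\kappa_s^\beta+c_{1,s}^\beta\big)(x\vee y)\diff x .
\]
Consequently,
\begin{equation}\label{eq:minint}
  s\QQ f_\beta^2+\Gamma_s\le C\log^{d-1}s .
\end{equation}

To bound the variance from below, put $v:=s|x|$. The substitution
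$z^{(i)}=x^{(i)}(1+t_i)$ gives
\[
  c_{1,s}(x)\le v\int_{[0,\infty)^d}e^{-v(1+t_1+\dots+t_d)}\diff t
  =v^{1-d}e^{-v}.
\]
By the Mecke formula \eqref{eq:mecke}, $\E D_xF_s=e^{-v}-c_{1,s}(x)$. This
is at least $e^{-2}/3$ on $L:=\{x:3/2\le s|x|\le2\}$. The same formula
gives
\[
  \Cov\big(F_s,\sP_s(L)\big)=s\int_L\E D_xF_s\diff x
  \ge\frac{s\QQ(L)}{3e^2}.
\]
Since $\Var\sP_s(L)=s\QQ(L)$, the Cauchy--Schwarz inequality and
\eqref{eq:density} yield
$\Var F_s\ge s\QQ(L)/(9e^4)\ge c\log^{d-1}s$. Theorem~\ref{thm:main} and
\eqref{eq:minint} now give the upper bound on $\Delta(F_s)$, and also
$\sigma^2:=\Var F_s\le C\log^{d-1}s$.

The lower bound is Englund's lattice argument \cite{En81}, as in
\cite{BM22}. Distinct values of $\widehat F_s$ are at least $1/\sigma$
apart, so one of the two open intervals of length $1/(2\sigma)$ with
endpoint $0$ contains none of them. Thus
$2d_K(\widehat F_s,N)\ge\Phi(1/(2\sigma))-1/2\ge c\min\{1,1/\sigma\}$.
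\end{proof}

\section{A common bound on the two distances and proof of
Theorem~\ref{thm:main}}\label{sec:proof}

Let $\sP$ be a Poisson process on $\XX$ with a $\sigma$-finite intensity
measure $\nu$. Integrals against $\nu$ are over $\XX$. The Mecke formula
\cite[Theorem~4.1]{LP18} states that
\begin{equation}\label{eq:mecke}
  \E\sum_{z\in\sP}\varphi(z,\sP)
  =\int\E\varphi(z,\sP+\delta_z)\,\nu(\ldiff z)
\end{equation}
for measurable $\varphi\ge0$. In particular, for any measurable $\varphi$,
\begin{equation}\label{eq:union}
  \Prob{\varphi(z,\sP)\ne0\text{ for some }z\in\sP}
  \le\int\Prob{\varphi(z,\sP+\delta_z)\ne0}\nu(\ldiff z).
\end{equation}
It also follows that an almost sure property of $\sP$ holds almost surely
for $\sP+\delta_x$, for $\nu$-almost all $x$. We may therefore apply $D_x$
and $D^2_{x,y}$ termwise to sums and integrals that converge absolutely
almost surely. The resulting identities hold for almost all $x$ and $y$.

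Let $\tau$ be uniform on $[0,1]$ and independent of $\sP$. Given $\tau$,
form $\sP^*$ by keeping each point of $\sP$ independently with probability
$\tau$ and adding an independent Poisson process with intensity measure
$(1-\tau)\nu$. Given $\tau$, the kept, deleted and added points are
independent Poisson processes, and the last two have the same intensity.
Hence $(\sP,\sP^*)$ is exchangeable. For $F=f(\sP)$, write
$D_xF^*:=D_xf(\sP^*)$ and $D^2_{x,y}F^*:=D^2_{x,y}f(\sP^*)$. As usual,
$F\in\dom D$ means that $\E F^2$ and $\int\E(D_xF)^2\nu(\ldiff x)$ are
finite.

\begin{theorem}\label{thm:general}
Let $F\in\dom D$ and $\Var F>0$. Put
$K_{x,y}:=\big(|D_xF^*|+|D^2_{x,y}F|\big)|D^2_{x,y}F|$ and
\[
  \gamma^2:=\int\Big\|\int K_{x,y}\,\nu(\ldiff x)\Big\|_2^2\,\nu(\ldiff y),
  \qquad \rho:=\int\E|D_xF|^3\,\nu(\ldiff x).
\]
Then
\[
  \Delta(F)\le84\bigg[\frac{2\gamma}{\Var F}
  +\frac{\rho}{(\Var F)^{3/2}}\bigg].
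\]
\end{theorem}

In the notation of \cite{LPS16} we have $\rho=\gamma_3$ and, by the
Cauchy--Schwarz inequality, $\gamma\le\gamma_1+\gamma_2$. So, up to a
constant, the Wasserstein bound of \cite{LPS16} is also a Kolmogorov
bound. We are not aware of an earlier statement of this fact. It
complements the Kolmogorov bound of \cite{TY26}, which avoids $\rho$ at
the price of three fourth-moment terms.

For the rest of this section, assume (A0)--(A2), let $\nu=s\QQ$ and drop
the index $s$. Constants $C$ depend only on $p$. We will use
\[
  1-\frac4a=4\beta,\qquad 1-\frac{a}{4+p}=5\zeta ,
\]
and the function $m:=M+h^{1/a}(1+g)$, which satisfies $m^k\le CG$ for
$k=2,3,4$. The first lemma is \cite[Lemma~5.3]{BM22}; we include its
proof.

\begin{lemma}\label{lem:local}
Let $z\in\mu$. Then $D_x\xi(z,\mu)=0$ unless $x\in R(z,\mu)$, and
$D^2_{x,y}\xi(z,\mu)=0$ unless $\{x,y\}\subseteq R(z,\mu)$.
\end{lemma}

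\begin{proof}
Let $x\notin R(z,\mu)$ and $\mu_1:=(\mu+\delta_x)_{R(z,\mu+\delta_x)}$.
Then $\mu_1\le\mu$ by (A1.2), and $\xi(z,\mu_1)=\xi(z,\mu+\delta_x)$ by
(A1.4). If $\mu_1\ne0$, this value equals $\xi(z,\mu)$ by (A0). If
$\mu_1=0$, then $\mu_{R(z,\mu)}=0$ by (A1.3), and (A1.4) gives the same
conclusion. By (A1.2), the argument also applies to $\mu+\delta_y$, so
$D^2_{x,y}\xi(z,\mu)=0$. Finally, $D^2_{x,y}$ is symmetric in $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:mom}
For $x\in\XX$ and $\mu(\XX)\le1$, the sum
$Y_x(\mu):=\sum_{z\in\sP}|D_x\xi(z,\sP+\mu)|$ satisfies
$\|Y_x(\mu)\|_a\le Cm(x)$.
\end{lemma}

\begin{proof}
Put $w(z):=e^{-\zeta r(z,x)}\le1$ and $V_z:=|D_x\xi(z,\sP+\delta_z+\mu)|$.
By (A2), Lemma~\ref{lem:local} and (A1.2),
\[
  \|V_z\|_{4+p}\le2M(z),\qquad \Prob{V_z\ne0}^\zeta\le w(z).
\]
By \eqref{eq:union}, points with $M(z)w(z)=0$ almost surely contribute
nothing to $Y_x(\mu)$. This settles the case $h(x)=0$, so we may assume
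$g(x)<\infty$, and we may restrict sums and integrals to $\{w>0\}$.

Let $W:=\sum_{z\in\sP}w(z)$. Since $\int w\diff\nu=g(x)$ and $e^t-1\le2t$
on $[0,1]$,
\[
  \E e^{W/(1+g(x))}=\exp\int\big(e^{w/(1+g(x))}-1\big)\diff\nu\le e^2 .
\]
Thus $\|1+W\|_n\le C_n(1+g(x))$ for every $n\ge1$. H\"older's inequality
with weights $w$ gives
\[
  Y_x(\mu)^a\le W^{a-1}\sum_{z\in\sP}w(z)^{1-a}|D_x\xi(z,\sP+\mu)|^a .
\]
Apply \eqref{eq:mecke}, and then H\"older's inequality with the reciprocal
exponents $(5-a)\zeta$, $a/(4+p)$ and $a\zeta$, which are positive and sum
to one:
\begin{align*}
  \E Y_x(\mu)^a
  &\le\int w(z)^{1-a}\,\E\big[(1+W)^{a-1}\,V_z^a\,\one_{V_z\ne0}\big]
     \nu(\ldiff z)\\
  &\le C(1+g(x))^{a-1}\int w(z)^{1-a}M(z)^aw(z)^a\,\nu(\ldiff z)\\
  &=C(1+g(x))^{a-1}h(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Gamma<\infty$. We estimate $\rho$ and $\gamma$ for $F=H$.
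From
\[
  D_xH=\xi(x,\sP+\delta_x)+\sum_{z\in\sP}D_x\xi(z,\sP)
\]
we get $\|D_xH\|_a\le Cm(x)$ by Lemma~\ref{lem:mom}, and
$\Prob{D_xH\ne0}\le\kappa(x)+g(x)$ by \eqref{eq:union} and
Lemma~\ref{lem:local}. For $k=2,3$ we have $1-k/a\ge2\beta$, so H\"older's
inequality gives $\E|D_xH|^k\le CG(x)(\kappa(x)+g(x))^{2\beta}$. Hence
$H\in\dom D$ and, by the Poincar\'e inequality \eqref{eq:poincare},
\begin{equation}\label{eq:rho}
  \Var H\le C\Gamma,\qquad \rho\le C\Gamma .
\end{equation}

Next, $D^2_{x,y}H=A_{x,y}+B_{x,y}$, where
\[
  A_{x,y}:=D_x\xi(y,\sP+\delta_y),\qquad
  B_{x,y}:=D_y\xi(x,\sP+\delta_x)+\sum_{z\in\sP}D^2_{x,y}\xi(z,\sP).
\]
The last sum is at most $Y_x(0)+Y_x(\delta_y)$ in absolute value, so
$\|B_{x,y}\|_a\le Cm(x)$. By \eqref{eq:union} and Lemma~\ref{lem:local},
the event $\Omega_{x,y}:=\{A_{x,y}\ne0\}\cup\{B_{x,y}\ne0\}$ has
probability at most $e^{-r(y,x)}+e^{-r(x,y)}+q(x,y)$. Moreover,
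\[
  K_{x,y}\le3\big((D_xH^*)^2+B_{x,y}^2\big)\one_{\Omega_{x,y}}
  +3A_{x,y}^2 .
\]
By H\"older's inequality, the first summand has $L^2$-norm at most
\[
  Cm(x)^2\,\P(\Omega_{x,y})^{2\beta}\le CG(x)\,\P(\Omega_{x,y})^{\beta},
\]
and the integral of this in $x$ is at most $Cf_\beta(y)$. Minkowski's
inequality therefore yields
\[
  \gamma^2\le C\big(\nu f_\beta^2+J\big),\qquad
  J:=\int\E\Big(\int A_{x,y}^2\,\nu(\ldiff x)\Big)^2\nu(\ldiff y).
\]
Expanding the square and applying \eqref{eq:mecke} in the variable $y$, we
find
\[
  J=\iint\E\sum_{y\in\sP}\big(D_{x_1}\xi(y,\sP)\big)^2
  \big(D_{x_2}\xi(y,\sP)\big)^2\,\nu(\ldiff x_1)\,\nu(\ldiff x_2).
\]
The sum is at most $Y_{x_1}(0)^2Y_{x_2}(0)^2$. By \eqref{eq:union} and
Lemma~\ref{lem:local}, it is non-zero with a probability
$\theta\le q(x_1,x_2)\le g(x_2)$. By H\"older's inequality, its
expectation is at most
\[
  Cm(x_1)^2m(x_2)^2\,\theta^{4\beta}
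  \le CG(x_1)\,q(x_1,x_2)^\beta\,m(x_2)^2g(x_2)^\beta .
\]
Thus
\[
  J\le C\nu\big(f_\beta\,m^2g^\beta\big)
  \le C\big(\nu f_\beta^2+\nu(m^4g^{2\beta})\big)
  \le C\big(\nu f_\beta^2+\Gamma\big),
\]
and so $\gamma\le C\big((\nu f_\beta^2)^{1/2}+\Gamma^{1/2}\big)$. By
\eqref{eq:rho}, $\Gamma^{1/2}\le C\Gamma/\sqrt{\Var H}$, and
Theorem~\ref{thm:general} gives \eqref{eq:main}.
\end{proof}

The term $A_{x,y}$ was treated separately because its size is governed by
$M(y)$ and not by $m(x)$. The following example shows that this
distinction is needed.

\begin{example}\label{ex:gap}
Let $\XX=\{x,y\}$ with $\nu(\{x\})=1$ and $\nu(\{y\})=\e$. Take
$\xi(x,\cdot)=0$ and $\xi(y,\mu)=\one_{\mu(\{x\})=0}$, with $R\equiv\XX$,
$r\equiv0$, $M(x)=0$ and $M(y)=1$. Then $h(x)=\e$ and $g(x)=1+\e$, while
$|D_xH(\sP+\delta_y)|\ge1$ with probability $e^{-1}$. So the estimate
\[
  \E|D_xH(\sP+\mu)|^a\le C\big[M(x)^a+h(x)(1+g(x)^4)\big]
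\]
of \cite[Lemma~5.5]{BM22} fails for $\mu=\delta_y$ and small $\e$. The
issue does not arise for constant $M$, and the bound on $J$ above shows
that it does not affect the validity of \cite[Theorem~2.1]{BM22}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BDHT05}
Bai, Z.~D., Devroye, L., Hwang, H.~K. and Tsai, T.~H.:
Maxima in hypercubes.
{\em Random Struct. Algorithms}, \textbf{27}, (2005), 290--309.

\bibitem{BG25}
Bhattacharjee, C. and Gusakova, A.:
Gaussian approximation for extreme points in Laguerre tessellations.
{\em arXiv:2510.21665}, (2025).

\bibitem{BM22}
Bhattacharjee, C. and Molchanov, I.:
Gaussian approximation for sums of region-stabilizing scores.
{\em Electron. J. Probab.}, \textbf{27}, (2022). arXiv:2101.05103.

\bibitem{Ch09}
Chatterjee, S.:
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
{\em Probab. Theory Related Fields}, \textbf{143}, (2009), 1--40.

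\bibitem{CGS11}
Chen, L.~H.~Y., Goldstein, L. and Shao, Q.-M.:
{\em Normal Approximation by Stein's Method}.
Springer, Heidelberg, 2011.

\bibitem{CRX21}
Chen, L.~H.~Y., R\"ollin, A. and Xia, A.:
Palm theory, random measures and Stein couplings.
{\em Ann. Appl. Probab.}, \textbf{31}, (2021). arXiv:2004.05026.

\bibitem{En81}
Englund, G.:
A remainder term estimate for the normal approximation in classical
occupancy.
{\em Ann. Probab.}, \textbf{9}, (1981), 684--692.

\bibitem{LPY22}
Lachi\`eze-Rey, R., Peccati, G. and Yang, X.:
Quantitative two-scale stabilization on the Poisson space.
{\em Ann. Appl. Probab.}, \textbf{32}, (2022), 3085--3145.

\bibitem{LSY19}
Lachi\`eze-Rey, R., Schulte, M. and Yukich, J.~E.:
Normal approximation for stabilizing functionals.
{\em Ann. Appl. Probab.}, \textbf{29}, (2019), 931--993.

\bibitem{LPS16}
Last, G., Peccati, G. and Schulte, M.:
Normal approximation on Poisson spaces: Mehler's formula, second order
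Poincar\'e inequalities and stabilization.
{\em Probab. Theory Related Fields}, \textbf{165}, (2016), 667--723.

\bibitem{LP18}
Last, G. and Penrose, M.:
{\em Lectures on the Poisson Process}.
Cambridge Univ. Press, Cambridge, 2018.

\bibitem{PSTU10}
Peccati, G., Sol\'e, J.~L., Taqqu, M.~S. and Utzet, F.:
Stein's method and normal approximation of Poisson functionals.
{\em Ann. Probab.}, \textbf{38}, (2010), 443--478.

\bibitem{PY01}
Penrose, M.~D. and Yukich, J.~E.:
Central limit theorems for some graphs in computational geometry.
{\em Ann. Appl. Probab.}, \textbf{11}, (2001), 1005--1041.

\bibitem{PY05}
Penrose, M.~D. and Yukich, J.~E.:
Normal approximation in geometric probability.
In {\em Stein's Method and Applications}, 37--58.
Singapore Univ. Press, Singapore, 2005.

\bibitem{SZ19}
Shao, Q.-M. and Zhang, Z.-S.:
Berry--Esseen bounds of normal and nonnormal approximation for unbounded
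exchangeable pairs.
{\em Ann. Probab.}, \textbf{47}, (2019), 61--108.

\bibitem{Tr22}
Trauthwein, T.:
Quantitative CLTs on the Poisson space via Skorohod estimates and
$p$-Poincar\'e inequalities.
{\em arXiv:2212.03782}, (2022).

\bibitem{TY26}
Trauthwein, T. and Yukich, J.~E.:
Second-order Poincar\'e inequalities and localization on the Poisson space.
{\em arXiv:2605.23292}, (2026).

\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:general}}

We use two textbook facts. The first is the covariance identity
\cite[Theorem~20.2]{LP18}: for $F_1,F_2\in\dom D$,
\begin{equation}\label{eq:cov}
  \Cov(F_1,F_2)=\int\E\big[D_xF_1^*\,D_xF_2\big]\,\nu(\ldiff x).
\end{equation}
By the Cauchy--Schwarz inequality, it implies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
  \Var F_1\le\int\E(D_xF_1)^2\,\nu(\ldiff x),
\end{equation}
which extends to all integrable $F_1$ by truncation and Fatou's lemma.

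The second concerns Stein's equation $\psi'(w)-w\psi(w)=h(w)-\E h(N)$; see
\cite[Lemmas~2.3 and~2.4]{CGS11}. For $1$-Lipschitz $h$, it has a solution
such that $|\psi'|\le1$ and $\psi'$ is $2$-Lipschitz. For
$h=\one_{(-\infty,z]}$, it has an absolutely continuous solution $\psi_z$
such that $|\psi_z|\le1$, $|\psi_z'|\le1$, and $w\psi_z(w)$ is increasing
with total increase at most one.

The next lemma is what allows the two distances to be treated together.
We write $v_+:=\max\{v,0\}$.

\begin{lemma}\label{lem:mono}
Let $\e>0$, and let $S(t)$, $t\ge0$, be a non-negative, non-increasing
random function with $\Var S(t)\le\e^2$ for all $t$. Suppose that
$\E S(t)$ is continuous and tends to zero as $t\to\infty$. Then there is a
random variable $Z\ge0$ with $\E Z\le5\e/2$ such that
\[
  S(t)\le4\,\E S(t)+Z\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
For integers $k\ge0$, let $t_k:=\min\{t\ge0:\E S(t)\le2^k\e\}$, and put
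\[
  Z:=2\e+\sum_{k\ge0}\big(S(t_k)-2^{k+1}\e\big)_+ .
\]
Apply $(v-b)_+\le v^2/(4b)$ with $v=S(t_k)-\E S(t_k)$ and $b=2^k\e$. This
shows that the $k$-th summand has mean at most $2^{-k-2}\e$, so
$\E Z\le5\e/2$. Given $t$, take the least $k$ with $\E S(t)\le2^k\e$. Then
$t\ge t_k$ and $2^{k+1}\e\le4\,\E S(t)+2\e$, whence
$S(t)\le S(t_k)\le2^{k+1}\e+Z-2\e\le4\,\E S(t)+Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By scaling, let $\E F=0$ and $\Var F=1$. We may assume that
$\e:=2\gamma+\rho$ is finite; it is positive by \eqref{eq:poincare}. Let
$u_x:=\E[D_xF^*\mid\sP]$, in the version obtained by averaging over
$\tau$, the thinning and the added points. Define
\[
  T:=\int u_x\,D_xF\,\nu(\ldiff x),\qquad
  S(t):=\int|u_x|\,\big(|D_xF|-t\big)_+\,\nu(\ldiff x),\quad t\ge0 .
\]
Both are dominated by $S(0)$, which is integrable because $F\in\dom D$. In
particular, $\E S(t)$ is continuous and tends to zero. By \eqref{eq:cov},
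$\E T=1$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:mass}
  \int_\R\E S(|t|)\diff t
  =\int\E\big[|u_x|(D_xF)^2\big]\nu(\ldiff x)\le\rho\le\e .
\end{equation}

\smallskip\noindent\textit{One variance estimate.}
A point $y$ added to $\sP$ is either deleted or kept in $\sP^*$, so
$|D_yu_x|\le\E\big[|D^2_{x,y}F^*|\bigm|\sP\big]$. The integrands of $T$
and $S(t)$ both have the form $\phi_1(u_x)\phi_2(D_xF)$, with
$1$-Lipschitz functions $\phi_1,\phi_2$ vanishing at zero. Adding $y$
changes such a product by at most
\[
  |u_x|\,|D^2_{x,y}F|+|D_yu_x|\big(|D_xF|+|D^2_{x,y}F|\big)
  \le\E\big[K_{x,y}+K^*_{x,y}\bigm|\sP\big].
\]
Here $K^*_{x,y}$ is $K_{x,y}$ with $\sP$ and $\sP^*$ interchanged, and we
bounded $|D^2_{x,y}F^*|\,|D^2_{x,y}F|$ by the sum of the squares of its
factors. By \eqref{eq:poincare}, Jensen's inequality and exchangeability,
\begin{equation}\label{eq:var}
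  \Var T\le4\gamma^2\le\e^2,\qquad \Var S(t)\le4\gamma^2\le\e^2 .
\end{equation}

\smallskip\noindent\textit{The Wasserstein distance.}
Let $\psi$ have a Lipschitz derivative with $|\psi'|\le1$. Then
$\psi(F)\in\dom D$, and \eqref{eq:cov} gives
\[
  \E[F\psi(F)]=\E\int u_x\big(\psi(F+D_xF)-\psi(F)\big)\nu(\ldiff x).
\]
By Taylor's formula,
\[
  |\psi(w+v)-\psi(w)-v\psi'(w)|
  \le\int_\R|\psi''(w+t)|\,(|v|-|t|)_+\diff t .
\]
Since $\E|1-T|\le\e$ by \eqref{eq:var}, it follows that
\begin{equation}\label{eq:stein}
  \big|\E[\psi'(F)-F\psi(F)]\big|
  \le\e+\E\int_\R|\psi''(F+t)|\,S(|t|)\diff t .
\end{equation}
With $|\psi''|\le2$ and \eqref{eq:mass}, this yields $d_W(F,N)\le3\e$.

\smallskip\noindent\textit{The Kolmogorov distance.}
Write $d_K:=d_K(F,N)$ and $\ell:=32\e$. Let $U$ be uniform on $[0,\ell]$
and independent of $F$. Fix $z\in\R$ and take $\psi(w):=\E\psi_z(w+U)$, so
that $|\psi'|\le1$. The function
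$\psi_z'(w)=w\psi_z(w)+\one_{w\le z}-\Phi(z)$ has a total variation
measure $\lambda$ of mass at most two, and
\[
  |\psi''(w)|=\frac{|\psi_z'(w+\ell)-\psi_z'(w)|}{\ell}
  \le\frac{\lambda([w,w+\ell])}{\ell}.
\]
As $\Phi'\le1/2$, a closed interval of length $\ell$ contains $F$ with
probability at most $\ell/2+2d_K$. Hence, by Fubini's theorem,
\[
  \int_\R|\psi''(w)|\diff w\le2,\qquad
  \sup_t\E|\psi''(F+t)|\le1+\frac{4d_K}{\ell}.
\]
By \eqref{eq:var}, Lemma~\ref{lem:mono} applies to $S$. Inserting its
bound into \eqref{eq:stein} and using \eqref{eq:mass}, we obtain
\[
  \big|\E[\psi'(F)-F\psi(F)]\big|
  \le\e+4\e\Big(1+\frac{4d_K}{\ell}\Big)+2\,\E Z
  \le10\e+\frac{d_K}2 .
\]
Stein's equation at the point $F+U$ gives
\[
  \Prob{F+U\le z}-\Phi(z)=\E[\psi'(F)-F\psi(F)]-\E[U\psi_z(F+U)],
\]
and the last term is at most $\ell/2$ in absolute value. Since
\[
  \Prob{F+U\le z}\le\Prob{F\le z}\le\Prob{F+U\le z+\ell},
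\]
removing $U$ costs at most another $\ell/2$. Taking the supremum over $z$,
we arrive at $d_K\le10\e+d_K/2+\ell$, that is, $d_K\le84\e$.
\end{proof}

\end{document}
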